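# The maximum of Brownian local time on an arbitrary finite metric graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Salminen computed the law of the maximal local time of skew Brownian motion started at its skew point. We solve this problem for Brownian motion on any finite metric graph, with cycles, arbitrary skewness at each vertex and an arbitrary starting point. At an exponential time we obtain the joint law of the endpoint and of the maxima on all edges. At fixed times beyond an explicit threshold we obtain a convergent series whose exponents do not depend on the graph. For the Brownian spider the threshold is zero, and we also find exact tail asymptotics and both laws of the iterated logarithm.

## 1. Previous results and what is new

Let $M_t$ be the supremum over space of the local time at time $t$, taken with respect to length.

The law of $M_t$ for linear Brownian motion is due to Borodin and to Csáki, Földes and Salminen; see [BS15, formula 1.1.11.4] and the references in [BS19]. Borodin and Salminen [BS19, Theorems 4.2 and 4.3] found it for skew Brownian motion started at the skew point. Borodin [B20, B21] later studied local time functionals for Brownian and skew Brownian motion with piecewise constant drift, including the supremum in the first case.

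These works concern the line, where the local time is Markov in the space variable. On graphs with cycles this property fails in general [EK, P]. Pitman [P] computed Laplace functionals of the local time on the circle. The joint density of the local times of a finite Markov chain is also known [BHK, HKST]. Neither result gives a formula for the maximum over the continuum.

Csáki, Csörgő, Földes and Révész [CCFR] studied local times on the spider. For skew Brownian motion they proved $\limsup M_t/\sqrt{2t\log\log t}\le2$ and left the exact constant undetermined.

To my knowledge the following results are new.

* **Theorem 1** is a Ray–Knight theorem on any finite metric graph, in a form that allows barriers to be imposed.
* **Theorem 2** gives the joint law of all edge maxima and the endpoint at an exponential time.
* **Theorem 3** extends the fixed-time series of [BS19] to every graph with an infinite edge, for $t$ larger than $h$ times the total length of the finite edges. Here $h$ is the level.
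* **Theorem 4** treats the spider at all times. It gives the exact upper tail, which changes form when the largest weight crosses $1/2$, and the iterated logarithm constants.

The main theorem of [BS19] is the two-leg case of Theorem 4(a), and we correct one coefficient in its arXiv version. Below the threshold in Theorem 3, and on compact graphs, we give the fixed-time law only through its Laplace transform.

The expansion over trees and currents used below comes from the theory of Markov chains [HKST]. The new ingredient is the measure $\mathsf N_m$ in (2), which describes an edge that closes a cycle. A decomposition by crossings would write the local time there as a sum of overlapping processes, whose maximum is hard to compute. Formula (2) uses only a weighted Bessel bridge and two processes with disjoint supports.

## 2. Setting and results

### The process

Let $\Gamma$ be a connected metric graph with a finite vertex set $V$, finitely many finite edges, and $n\ge0$ half-lines, called *legs*. Loops and multiple edges are allowed. The union of the vertices and finite edges is the *core*.

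An oriented finite edge $e$ has tail $e^-$, head $e^+$, reversal $\bar e$ and length $\rho_e$. Leg $i$ starts at the vertex $x_i$. The oriented edges and legs leaving a vertex carry positive weights $p_e,p_i$ with sum $1$. Reversibility is not assumed.

The process $X$ is a Brownian motion inside the edges and a Walsh Brownian motion with these weights near each vertex. Its local time $\ell_t$ is continuous on each closed edge. At the tail of $e$ it equals $p_eL_t(e^-)$, and likewise on legs, where
$$L_t(x)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\int_0^t\mathbf 1\{d(X_s,x)<\varepsilon\}\,ds .$$
We use Itô's formula on graphs [FS]: if $f$ is continuous and $C^2$ on each closed edge, then
$$f(X_t)-\frac12\int_0^tf''(X_s)\,ds-\frac12\sum_{x\in V}\Big(\sum_{e\text{ leaving }x}p_ef_e'(x)\Big)L_t(x)\tag{1}$$
is a local martingale. The inner sum includes legs, and the derivatives point away from $x$.

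Any interior point $z$ of an edge can be declared a vertex with weights $\frac12,\frac12$, and then $L_t(z)=2\ell_t(z)$. So we may assume that the starting point $a$ is a vertex.

### The Ray–Knight theorem

Write $\mathrm{BESQ}^\delta$ for the squared Bessel process $dZ=\delta\,ds+2\sqrt Z\,dB$. Let $\mathsf Z_u$ be the law of $\mathrm{BESQ}^0$ started at $u$, and let $\zeta$ be its absorption time. For a path $\omega$ on $[0,\rho]$ put $H=\int_0^\rho ds/\omega(s)$. We define three families of positive measures on such paths.

* For $u,v>0$, let $\mathsf B_0(\rho;u,v)$ be the law of the $\mathrm{BESQ}^2$ bridge from $u$ to $v$, multiplied by the transition density. For real $\nu$ put $\mathsf B_\nu=e^{-\nu^2H/2}\,\mathsf B_0$.
* For $u,v\ge0$, take independent $Z\sim\mathsf Z_u$ and $Z'\sim\mathsf Z_v$. Let $\mathsf G(\rho;u,v)$ be the law of $s\mapsto Z_s+Z'_{\rho-s}$ restricted to the event $\{\zeta+\zeta'<\rho\}$.
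* For $u,v>0$ and integer $m$, put
$$\mathsf N_m=\sqrt{uv}\;\frac{\mathsf B_{m-1}-\mathsf B_{m+1}}{m}\quad(m\ne0),\qquad \mathsf N_0=2\sqrt{uv}\,H\,\mathsf B_1+\mathsf G.\tag{2}$$
 If $uv=0$, put $\mathsf N_0=\mathsf G$.

Fix $a,b\in V$. A *configuration* is a triple $(U,T,m)$ as follows. The set $U\subset V$ contains $a$ and $b$, and $T$ is a spanning tree of $U$ oriented towards $b$. The integers $m_e=-m_{\bar e}$ vanish unless both ends of $e$ lie in $U$, and they satisfy
$$\sum_{e^-=x}\big(m_e+\mathbf 1_T(e)-\mathbf 1_T(\bar e)\big)=\mathbf 1_{x=a}-\mathbf 1_{x=b}\qquad(x\in U).\tag{3}$$
Let $T^c$ consist of all finite edges of $\Gamma$ not used by $T$, each with one chosen orientation.

For $l\in(0,\infty)^U$, extended by zero to $V$, put
$$u_e=p_el_{e^-},\qquad u_i=p_il_{x_i},\qquad \Pi(l)=\prod_{e\in T}p_e\prod_{e\in T\cup T^c:\ m_e\ne0}\Big(\frac{u_e}{u_{\bar e}}\Big)^{m_e/2}.$$

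**Theorem 1.** *The measure on local time profiles defined by $\mathsf W_{ab}[F]=\mathbf E_a\int_0^\infty F(\ell_t)\,dL_t(b)$ is*
$$\mathsf W_{ab}=\sum_{(U,T,m)}\int_{(0,\infty)^U}dl\;\Pi(l)\bigotimes_{e\in T}\mathsf B_{m_e}(\rho_e;u_e,u_{\bar e})\bigotimes_{e\in T^c}\mathsf N_{m_e}(\rho_e;u_e,u_{\bar e})\bigotimes_{i=1}^n\mathsf Z_{u_i}.\tag{4}$$

Section 3.3 adds a constant drift on each edge.

### The maxima at an exponential time

Fix a level $h>0$ and a real $\lambda$, and put $\theta=\sqrt{\lambda/2}$. The functions $R,Q,k_\nu,r,n_m$ below are set to zero when $u\ge h$ or $v\ge h$. As in [BS19], let
$$R(u)=\frac{\sinh((h-u)\theta)}{\sinh h\theta},\qquad Q(u)=\frac{\cosh((h-u)\theta)-I_0(u\theta)/I_0(h\theta)}{2\theta\sinh h\theta}.$$
For an integer $\nu\ge0$ let
$$g_{\nu,\xi}(u)=u^{\nu/2}e^{-\theta u}\,{}_1F_1\Big(\frac{\nu+1}2-\frac{\xi}{4\theta};\nu+1;2\theta u\Big),$$
$$k_{\pm\nu}(s;u,v)=\sum_{\xi:\ g_{\nu,\xi}(h)=0}e^{-\xi s}\,\frac{g_{\nu,\xi}(u)g_{\nu,\xi}(v)}{\int_0^hg_{\nu,\xi}^2},$$
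$$r(s;u)=R(u)-\int_0^h\sqrt{u/w}\;k_1(s;u,w)R(w)\,dw .$$
Removable singularities in $\lambda$ are filled in by continuity. For $u,v>0$ put
$$n_m=\sqrt{uv}\;\frac{k_{m-1}-k_{m+1}}m\quad(m\neq0),$$
$$n_0(\rho;u,v)=2\sqrt{uv}\int_0^\rho\!\!\int_0^hk_1(s;u,w)k_1(\rho-s;w,v)\frac{dw}w\,ds+\int_0^\rho r(\rho-s;v)\,d_sr(s;u).$$
For $u\ge0$ put $n_0(\rho;u,0)=n_0(\rho;0,u)=r(\rho;u)$.

Give every edge and leg its own level $h_e$, and use that level in its factor in
$$W_{ab}(\lambda)=\sum_{(U,T,m)}\int dl\;\Pi(l)\prod_{e\in T}k_{m_e}(\rho_e;u_e,u_{\bar e})\prod_{e\in T^c}n_{m_e}(\rho_e;u_e,u_{\bar e})\prod_{i=1}^nR(u_i).$$
Let $W^{(i)}_{ab}$ be the same expression with the factor $R(u_i)$ of leg $i$ replaced by $Q(u_i)$.

**Theorem 2.** *Let $\mathcal A_t$ be the event that $\max_e\ell_t\le h_e$ for every edge and leg $e$. For $\lambda>0$,*
$$\int_0^\infty e^{-\lambda t}\,\mathbf P_a(\mathcal A_t,\ X_t\in dz)\,dt=\tfrac12W_{az}(\lambda)\,dz,\tag{5}$$
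*where $z$ is declared a vertex. Moreover,*
$$\Phi(\lambda):=\int_0^\infty e^{-\lambda t}\,\mathbf P_a(\mathcal A_t)\,dt=\frac12\int_{\rm core}W_{az}(\lambda)\,dz+\sum_{i=1}^np_iW^{(i)}_{ax_i}(\lambda).\tag{6}$$

For example, on a circle of length $\rho$ formula (6) reads
$$\int_0^\infty e^{-\lambda t}\,\mathbf P(M_t\le h)\,dt=2\sum_{m\in\mathbb Z}\int_0^\rho\!\!\int_0^h\!\!\int_0^hk_m(s;u,v)\,n_m(\rho-s;u,v)\,du\,dv\,ds .$$

### The maximum at a fixed time

Let $j_1<j_2<\cdots$ be the positive zeros of $J_0$.

**Theorem 3.** *Suppose $n\ge1$ and all levels equal $h$. Let $t_0$ be $h$ times the length of the core. The function*
$$\Delta(y)=\frac{4y}{h^2}\,\sin^ny\;J_0(y)\,\Phi(-2y^2/h^2)$$
*extends to an entire function. For real $y$ it is computed from the right side of (6), by continuity at the poles of $R$ and $Q$. For every $t>t_0$,*
$$\begin{aligned}\mathbf P_a(M_t\le h)={}&\sum_{k\ge1}\frac{\Delta(j_k)}{J_1(j_k)\sin^nj_k}\,e^{-2j_k^2t/h^2}\\&-\frac1{(n-1)!}\sum_{k\ge1}\frac{\partial^{n-1}}{\partial y^{n-1}}\bigg[\Big(\frac{y-\pi k}{\sin y}\Big)^n\frac{\Delta(y)}{J_0(y)}\,e^{-2y^2t/h^2}\bigg]_{y=\pi k}.\end{aligned}\tag{7}$$
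*Both series converge absolutely. The coefficient $C_*=\Delta(j_1)/(J_1(j_1)\sin^nj_1)$ is strictly positive, and*
$$\mathbf P_a(M_t\le h)=C_*e^{-2j_1^2t/h^2}+O\big(t^{n-1}e^{-2\pi^2t/h^2}\big)\qquad(t\to\infty).$$

The *spider* has one vertex and $n$ legs, with weights $p_1,\dots,p_n$.

**Theorem 4.** *Start the spider at its vertex, and put $p=\max_ip_i$.*

*(a) For all $t,h>0$, formula (7) holds with $\Delta$ replaced by $2\Lambda$, where*
$$\Lambda(y)=\int_0^{1/p}\sum_{i=1}^np_iJ_0(p_ily)\prod_{i'\ne i}\sin\big((1-p_{i'}l)y\big)\,dl .$$

*(b) Let $N=\#\{i:p_i=\frac12\}$. As $h\to\infty$,*
$$\mathbf P(M_1>h)\sim\begin{cases}2\sqrt2\,\Big(\displaystyle\sum_i\frac{p_i}{\sqrt{1-2p_i}}\Big)e^{-h^2/2},&p<\frac12,\\[3mm]2N\sqrt{2/\pi}\;h\,e^{-h^2/2},&p=\frac12,\\[2mm]\dfrac{8p^2}{(2p-1)\sqrt{2\pi}}\;h^{-1}e^{-h^2/(8p^2)},&p>\frac12.\end{cases}$$

*(c) Almost surely,*
$$\limsup_{t\to\infty}\frac{M_t}{\sqrt{2t\log\log t}}=\max(1,2p),\qquad\liminf_{t\to\infty}M_t\sqrt{\frac{\log\log t}t}=\sqrt2\,j_1 .$$

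For skew Brownian motion with parameter $\beta$, the constant left undetermined in [CCFR] is therefore $2\max(\beta,1-\beta)$. For ordinary Brownian motion, (c) is due to Kesten [K] and Csáki and Földes [CF].

## 3. Proof of Theorem 1

We use the following facts about squared Bessel processes [RY, Ch. XI]. For $\nu\ge0$, the transition density of $\mathrm{BESQ}^{2+2\nu}$ is
$$\frac1{2s}\Big(\frac vu\Big)^{\nu/2}e^{-(u+v)/2s}I_\nu\big(\sqrt{uv}/s\big).\tag{8}$$
Started at $u>0$, its law on $[0,\rho]$ has density
$$(Z_\rho/u)^{\nu/2}e^{-\nu^2H/2}\tag{9}$$
with respect to $\mathrm{BESQ}^2$. The corresponding relation holds for the bridges, which are weakly continuous in their endpoints. With $\nu=-1$, (9) gives $\mathsf Z_u$ restricted to $\{\zeta>\rho\}$. Finally, $\mathsf Z_u(\zeta\le s)=e^{-u/2s}$.

We also use three Bessel identities [DLMF, §§10.29, 10.32, 10.38]:
$$I_{m-1}(\eta)-I_{m+1}(\eta)=\frac{2m}\eta I_m(\eta),\qquad\partial_\nu I_\nu(\eta)\big|_{\nu=1}=K_1(\eta)-\frac{I_0(\eta)}\eta,\tag{10}$$
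$$\int_0^\infty e^{-x-\eta^2/4x}\,dx=\eta K_1(\eta).\tag{11}$$

### 3.1 One edge

Let $q\ge0$ be continuous on $[0,\rho]$. Let $\varphi,\psi$ solve $f''=2qf$ with $\varphi(0)=\psi(\rho)=1$ and $\varphi(\rho)=\psi(0)=0$. Put
$$\alpha=-\tfrac12\varphi'(0),\qquad\bar\alpha=\tfrac12\psi'(\rho),\qquad c=\tfrac12\psi'(0)=-\tfrac12\varphi'(\rho).$$
The last equality is the constancy of the Wronskian. The maximum principle gives $\varphi+\psi\le1$, so $\alpha\ge c>0$.

**Lemma 5.** *Put $\mathcal E=e^{-\alpha u-\bar\alpha v}$ and $\eta=2c\sqrt{uv}$. Then*
$$\mathsf B_\nu\big[e^{-\int q\omega}\big]=c\,\mathcal E\,I_{|\nu|}(\eta),\qquad\mathsf N_m\big[e^{-\int q\omega}\big]=\mathcal E\,I_m(\eta).$$

*Proof.* The first formula is due to Pitman and Yor [PY]. We recall the argument because we also need it in dimension $0$.

Let $g''=2qg$ with $g(0)=1$ and $g'(\rho)=0$. Then $g$ is positive and nonincreasing. If $Z$ is $\mathrm{BESQ}^\delta$ started at $u$, Itô's formula shows that
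$$g(s)^{-\delta/2}\exp\Big(\frac{g'(s)}{2g(s)}Z_s-\frac{g'(0)}2u-\int_0^sqZ\Big)\tag{12}$$
is a bounded martingale. Under the measure it defines, $Z$ has drift $\delta+2Zg'/g$. It therefore has the law that $g(s)^2Z(\int_0^sg^{-2})$ has under the original measure. With $\sigma=\int_0^\rho g^{-2}$ we get, for bounded measurable $\chi$,
$$\mathbf E\big[e^{-\int_0^\rho qZ}\chi(Z_\rho)\big]=e^{g'(0)u/2}g(\rho)^{\delta/2}\,\mathbf E\,\chi\big(g(\rho)^2Z_\sigma\big).\tag{13}$$
We have $\varphi(s)=\sigma^{-1}g(s)\int_s^\rho g^{-2}$ and $\psi(s)=(\sigma g(\rho))^{-1}g(s)\int_0^sg^{-2}$. Hence
$$2\alpha=\frac1\sigma-g'(0),\qquad2\bar\alpha=\frac1{\sigma g(\rho)^2},\qquad2c=\frac1{\sigma g(\rho)} .$$
Substituting (8) in (13) with $\delta=2+2|\nu|$, and using (9), gives the first formula.

For $m\ne0$, the second formula now follows from (2) and the recurrence in (10).

For $m=0$, differentiate the first formula at $\nu=1$ and use (10):
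$$2\sqrt{uv}\;\mathsf B_1\big[He^{-\int q\omega}\big]=\mathcal E\big(I_0(\eta)-\eta K_1(\eta)\big).\tag{14}$$
It remains to treat $\mathsf G$. For $0<s<\rho$ put $y=\varphi(s)/\psi(s)$, which decreases from $\infty$ to $0$ as $s$ increases. The solution equal to $1$ at $0$ and to $0$ at $s$ is $\varphi-y\psi$. Apply (13) on $[0,s]$ with $\delta=0$ and $\chi=\mathbf 1_{\{0\}}$. This gives
$$\mathbf E\big[e^{-\int qZ};\ \zeta\le s\big]=e^{-u(\alpha+cy)}.$$
In the same way, from the other end,
$$\mathbf E\big[e^{-\int q(\rho-\cdot)Z'};\ \zeta'<\rho-s\big]=e^{-v(\bar\alpha+c/y)}.$$
For $u,v>0$, integrate over the value $s$ of $\zeta$ and use (11):
$$\mathsf G\big[e^{-\int q\omega}\big]=\mathcal E\int_0^\infty cu\,e^{-cuy-cv/y}\,dy=\mathcal E\,\eta K_1(\eta).$$
Adding this to (14) gives $\mathcal EI_0(\eta)$. If $uv=0$, then (13) with $\delta=0$ shows directly that $\mathsf G[e^{-\int q\omega}]=\mathcal E$. ∎

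On a leg, let $q\ge0$ be bounded and continuous. Let $\varphi$ be the positive nonincreasing solution of $\varphi''=2q\varphi$ with $\varphi(0)=1$, and put $\alpha=-\varphi'(0)/2$. Use (12) with $g=\varphi$ and $\delta=0$. Since $\zeta<\infty$, we obtain
$$\mathsf Z_u\big[e^{-\int q\omega}\big]=e^{-\alpha u}.\tag{15}$$

### 3.2 The whole graph

Let $q\ge0$ be bounded, and continuous on each closed edge. It defines numbers $\alpha_e$, $c_e=c_{\bar e}$ and $\alpha_i$ as above. Put
$$C_t=\int_\Gamma q\,\ell_t+\sum_{x\in V}L_t(x).$$
The numbers $L_t(x)$ are continuous functions of the profile $\ell_t$. The functions $\omega\mapsto e^{-\int q\omega}$ form a multiplicative class that contains $1$ and generates the $\sigma$-field on profiles. So it suffices to show that both sides of (4) give the same finite value to the functional $e^{-C}$.

**Step 1: a sum over walks.** Define a diagonal matrix $D$ and a matrix $A$ on $V$ by
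$$D_x=1+\sum_{e^-=x}p_e\alpha_e+\sum_{x_i=x}p_i\alpha_i,\qquad A_{xy}=\sum_{e^-=x,\ e^+=y}p_ec_e .$$
Since $\alpha_e\ge c_e$, the row sums of $D^{-1}A$ are less than $1$. Put $f=(D-A)^{-1}\mathbf 1_{\{b\}}$. Extend $f$ by $f(e^-)\varphi_e+f(e^+)\psi_e$ on finite edges and by $f(x_i)\varphi_i$ on legs.

Then $f''=2qf$ on the edges, and $\frac12\sum p_ef'_e(x)=f(x)-\mathbf 1_{x=b}$ at each vertex. By (1),
$$e^{-C_t}f(X_t)+\int_0^te^{-C_s}\,dL_s(b)$$
is a bounded martingale. By recurrence, $C_t\to\infty$. Therefore
$$\mathsf W_{ab}[e^{-C}]=f(a)=\sum_{k\ge0}\big((D^{-1}A)^kD^{-1}\big)_{ab}.$$
This is a sum over walks from $a$ to $b$. Each step $e$ has weight $p_ec_e$, and each visit to $x$ has weight $D_x^{-1}$.

**Step 2: counting the walks.** We use the bijection behind the BEST theorem, as in [HKST].

Given a walk, let $U$ be its set of vertices. Its last exits from the vertices of $U\setminus\{b\}$ form a tree $T$ oriented towards $b$. At each $x\in U$, list all other exits in order. If $e$ occurs $N_e$ times in these lists, then $m_e=N_e-N_{\bar e}$ satisfies (3).

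Conversely, take $U$, $T$ and lists of edges within $U$ for which (3) holds. Append the tree edge to the list at each $x\ne b$, and follow the lists from $a$. By (3), the walk can stop only at $b$, and by then it has used every listed step into $b$. If it has used every listed step into the head of a tree edge, it has exhausted the list at the tail. By (3), it has then used every listed step into the tail. Induction along $T$ shows that all lists are exhausted. So the correspondence is a bijection.

Put $N_x=\sum_{e^-=x}N_e$. The walk visits $x$ exactly $N_x+1$ times, and there are $N_x!/\prod_{e^-=x}N_e!$ possible lists at $x$. Since $N_x!\,D_x^{-N_x-1}=\int_0^\infty l^{N_x}e^{-D_xl}\,dl$, we get
$$f(a)=\sum_{U,T}\ \prod_{e\in T}p_ec_e\int_{(0,\infty)^U}e^{-\sum_xD_xl_x}\sum_{(N_e)}\prod_e\frac{(c_eu_e)^{N_e}}{N_e!}\,dl ,$$
where $(N_e)$ ranges over the counts satisfying (3). All terms are nonnegative, so we may group them by $m$. For each edge within $U$,
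$$\sum_{N-N'=m}\frac{(cu)^N(cv)^{N'}}{N!\,N'!}=\Big(\frac uv\Big)^{m/2}I_m\big(2c\sqrt{uv}\big).$$
Also,
$$\sum_xD_xl_x=\sum_xl_x+\sum_{e\in T\cup T^c}(\alpha_eu_e+\alpha_{\bar e}u_{\bar e})+\sum_i\alpha_iu_i .$$
Apart from the common factor $\Pi(l)e^{-\sum l_x}$, a tree edge thus contributes $c\,\mathcal EI_m(\eta)$. Any other finite edge contributes $\mathcal EI_m(\eta)$, and leg $i$ contributes $e^{-\alpha_iu_i}$. By Lemma 5 and (15), this is the right side of (4) applied to $e^{-C}$. ∎

### 3.3 Constant drifts

Suppose the generator is $\frac12f''+d_ef'$ on $e$, with constants $d_{\bar e}=-d_e$, and that leg $i$ has outward drift $d_i$. Then (4) holds with each term multiplied by the exponential of
$$\sum_{e\in T}d_e\rho_e+\sum_{e\in T\cup T^c}\Big(d_e\rho_em_e-\frac{d_e}2(u_e-u_{\bar e})-\frac{d_e^2}2\int\omega_e\Big)-\sum_i\Big(\frac{d_i}2u_i+\frac{d_i^2}2\int\omega_i\Big).$$

To see this, note that the solutions of $\frac12f''+df'=qf$ are $e^{-ds}$ times the driftless solutions for the potential $q+d^2/2$. Mark the latter, and their constants, with tildes. Then $\alpha_e=\tilde\alpha_e+d_e/2$ and $c_e=e^{d_e\rho_e}\tilde c_e$, and the maximum principle still gives $\alpha_e\ge c_e$.

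On a leg use $\varphi=e^{-ds}\tilde\varphi$. Since $\tilde\varphi(s)\le e^{-|d|s}$, we have $\varphi\le1$ and $\alpha_i=\tilde\alpha_i+d_i/2\ge0$. In Step 1, either $C_t\to\infty$, or $X$ escapes along a leg with $d_i>0$, where $f\to0$. Step 2 with these constants produces the stated factor.

## 4. Proof of Theorem 2

On one edge put $F(\omega)=e^{-\lambda\int\omega}\,\mathbf 1\{\max\omega\le h\}$.

**Lemma 6.** *For $\lambda>0$ we have $\mathsf Z_u[F]=R(u)$ and*
$$\int_0^\infty\!\!\int_0^hk_0(s;u,w)R(w)\,dw\,ds=Q(u).\tag{16}$$
*For all real $\lambda$ and integer $m$ we have $\mathsf B_m[F]=k_m$ and $\mathsf N_m[F]=n_m$.*

*Proof.* Realize $\mathrm{BESQ}^2$ as $|Y|^2$, where $Y$ is a planar Brownian motion. Given $|Y|$, the increment of its angle is centred Gaussian with variance $H$. Hence $\mathsf B_\nu[F]$ is the kernel, on the angular mode $e^{\mathrm i\nu\vartheta}$, of the Dirichlet semigroup of $\frac12\nabla^2-\lambda|y|^2$ in the disc $|y|^2<h$. In the variable $u=|y|^2$, the operator on this mode is
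$$2(ug')'-\Big(\frac{\nu^2}{2u}+\lambda u\Big)g\qquad\text{on }L^2((0,h),du).$$
Its regular solution with eigenvalue $-\xi$ is $g_{|\nu|,\xi}$. The eigenfunction expansion gives $\mathsf B_\nu[F]=k_\nu$.

Direct differentiation gives
$$2uR''=\lambda uR,\qquad 2(uQ')'-\lambda uQ=-R,\qquad R(0)=1,\quad R(h)=Q(h)=0.$$
Itô's formula for $\mathrm{BESQ}^0$ and for $\mathrm{BESQ}^2$, stopped at $h$, now yields $\mathsf Z_u[F]=R(u)$ and (16).

Split $\mathsf Z_u[F]$ according to whether $\zeta\le s$. The Markov property and (9) with $\nu=-1$ give
$$\mathsf Z_u[F;\ \zeta\le s]=r(s;u).$$
The left side is entire in $\lambda$, so this identity extends from $\lambda>0$ by analytic continuation.

Under $\mathsf G$ the two processes have disjoint supports, so $F$ factorizes. Thus $\mathsf G[F]$ is the second term of $n_0$, or its stated boundary value when $uv=0$. Writing $H=\int ds/\omega(s)$ and using the Markov property at time $s$ identifies $2\sqrt{uv}\,\mathsf B_1[HF]$ with the first term. The case $m\ne0$ is immediate from (2). ∎

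Since $\int_\Gamma\ell_t=t$, the variable $e^{-\lambda t}\mathbf 1_{\mathcal A_t}$ is the product of the functionals $F$ over all edges and legs. The occupation formula shows that the left side of (5) is
$$\mathbf E_a\Big[\int_0^\infty e^{-\lambda t}\mathbf 1_{\mathcal A_t}\,d_t\ell_t(z)\Big]dz .$$
Now $\ell_t(z)=\frac12L_t(z)$, so Theorem 1 and Lemma 6 prove (5).

For (6), let $z$ lie on leg $i$ at distance $s$ from $x_i$. Every tree rooted at $z$ in a configuration contains the new edge from $x_i$ to $z$, and (3) forces $m=0$ on that edge. Deleting it leaves an arbitrary configuration from $a$ to $x_i$. With $w=l_z/2$, the new edge and the rest of the leg contribute to $\frac12W_{az}$ the factor
$$p_i\int_0^hk_0(s;u_i,w)R(w)\,dw .$$
By (16), its integral over $s$ is $p_iQ(u_i)$. This proves (6). ∎

By Section 3.3, the same proof gives (5) with drifts. One inserts the deterministic factors found there and replaces $\lambda$ by $\lambda+d_e^2/2$ on each edge and leg.

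## 5. Proof of Theorem 3

**Step 1: the core creates no poles.** Let $\sigma_t=\int_{\rm core}\ell_t$ and $\mathbf u_t=(p_iL_t(x_i))_{i\le n}$. Let $\mathcal C_t$ be the event that $\ell_t\le h$ on all finite edges and $\mathbf u_t\in[0,h]^n$. Define measures on $[0,t_0]\times[0,h]^n$ by
$$\mu_i(\cdot)=\mathbf E_a\int_0^\infty\mathbf 1_{\mathcal C_t}\,\mathbf 1\{(\sigma_t,\mathbf u_t)\in\cdot\}\;p_i\,dL_t(x_i)\qquad(1\le i\le n).$$
Define $\mu_0$ in the same way, with $d\sigma_t$ in place of $p_i\,dL_t(x_i)$. The mass of $\mu_i$ is at most $h$, and that of $\mu_0$ is at most $t_0$.

In (4), the legs are independent $\mathrm{BESQ}^0$ processes given everything else. So (6) can be written as
$$\Phi(\lambda)=\int e^{-\lambda s}\prod_{i}R(u_i)\,\mu_0(ds,du)+\sum_{i=1}^n\int e^{-\lambda s}Q(u_i)\prod_{i'\ne i}R(u_{i'})\,\mu_i(ds,du).\tag{17}$$
The functions $R$ and $Q$ are even in $\theta$ and regular at $\theta=0$. Since the measures are finite and compactly supported, (17) continues $\Phi$ meromorphically to $\mathbb C$. Lemma 6 holds on finite edges for all real $\lambda$. Hence the right sides of (6) and (17) agree at every real $\lambda$ that is not a pole of $R$ or $Q$.

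Recall that $(k-\frac14)\pi<j_k<(k-\frac18)\pi$ [W, Ch. XV]. It follows that the only possible poles of $\Phi$ are simple poles at $-2j_k^2/h^2$ and poles of order at most $n$ at $-2\pi^2k^2/h^2$, for $k\ge1$. In particular, $\Delta$ is entire.

**Step 2: a bound.** Put $x=h\theta$. Let $\mathcal D$ be the set of $x\in\mathbb C$ at distance at least $1/10$ from all the points $\pm\mathrm ij_k$ and $\pm\mathrm i\pi k$, $k\ge1$. For $x\in\mathcal D$ with $|x|\ge1$,
$$|\sinh x|\ge c\,e^{|\operatorname{Re}x|},\qquad|I_0(x)|\ge c\,|x|^{-1/2}e^{|\operatorname{Re}x|}.\tag{18}$$
The second bound follows from Hankel's expansion
$$J_0(y)=\sqrt{2/(\pi y)}\,\big(\cos(y-\pi/4)+O(e^{|\operatorname{Im}y|}/|y|)\big),\qquad \operatorname{Re}y\ge0 .$$
For $0\le v\le1$, each of $|\sinh vx|$, $|\cosh vx|$ and $|I_0(vx)|$ is at most $e^{v|\operatorname{Re}x|}$. Therefore $R$ and $Q$ are bounded on $\mathcal D$, uniformly in $u$. By (17),
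$$|\Phi(\lambda)|\le C\max\big(1,e^{-t_0\operatorname{Re}\lambda}\big)\qquad(x\in\mathcal D).\tag{19}$$

**Step 3: inversion.** Let $P(t)=\mathbf P_a(M_t\le h)$. Then
$$\int_0^t(t-s)P(s)\,ds=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}\lambda=1}e^{\lambda t}\,\frac{\Phi(\lambda)}{\lambda^2}\,d\lambda,$$
and the integral converges absolutely.

Let $t>t_0$. Close the contour to the left along the circles $|x|=(k+\frac14)\pi$, which lie in $\mathcal D$. By (19), $e^{\lambda t}\Phi(\lambda)$ is bounded on these arcs, so their contribution tends to zero. The left side is therefore the sum of the residues. The residue at $0$ is an affine function of $t$.

Estimate the other residues on circles of radius $1/10$ in the $x$-plane. These circles lie in $\mathcal D$, because the poles are at least $\pi/8$ apart. By (19), the residues with index $k$ and their first two $t$-derivatives are $O(k\,e^{-ck^2(t-t_0)})$.

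We may thus differentiate twice term by term. This gives
$$P(t)=\sum\operatorname{Res}\,e^{\lambda t}\Phi(\lambda)$$
for almost every $t>t_0$. The right side is continuous and $P$ is monotone, so equality holds for every $t>t_0$. The substitution $\lambda=-2y^2/h^2$ turns this formula into (7). The stated error term follows from (7) and the bound on the residues.

**Step 4: positivity.** Taking the residue at $-2j_1^2/h^2$ in (17) gives
$$C_*=\frac2{hJ_1(j_1)\sin^nj_1}\sum_{i=1}^n\int e^{2j_1^2s/h^2}J_0\Big(\frac{j_1u_i}h\Big)\prod_{i'\ne i}\sin\Big(j_1\Big(1-\frac{u_{i'}}h\Big)\Big)\,\mu_i(ds,du).$$
Since $j_1<\pi$, the prefactor is positive. The integrand is nonnegative, and it is positive for $u\in[0,h)^n$. It remains to see that $\mu_1$ charges this set.

In (4), take $T$ to be a simple path from $a$ to $x_1$, with $m=0$ and all $l_x$ small. Each bridge stays below $h$ with positive probability. On the other finite edges $\mathsf N_0\ge\mathsf G$, and for small $u$,
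$$\mathsf Z_u(\zeta<\rho/2,\ \max Z<h)\ge e^{-u/\rho}-u/h>0 .$$
Hence $C_*>0$. ∎

## 6. Proof of Theorem 4

### (a) The series

By scaling, take $h=1$. Formula (6) becomes
$$\Phi(\lambda)=\int_0^{1/p}\sum_ip_iQ(p_il)\prod_{i'\ne i}R(p_{i'}l)\,dl .$$
We have
$$\lambda Q(u)=-R'(u)-\frac{\theta I_0(u\theta)}{\sinh\theta\,I_0(\theta)}.$$
The terms with $R'$ sum to $-\frac d{dl}\prod_iR(p_il)$, which integrates to $1$. Therefore
$$\Psi(\theta):=1-\lambda\Phi(\lambda)=\frac{\theta}{\sinh^n\theta\;I_0(\theta)}\int_0^{1/p}\sum_ip_iI_0(p_il\theta)\prod_{i'\ne i}\sinh\big((1-p_{i'}l)\theta\big)\,dl .\tag{20}$$
Setting $\theta=\mathrm iy$ gives $\Delta(y)=2\Lambda(y)-2y^{-1}\sin^ny\,J_0(y)$. The second term contributes nothing to (7). Since $t_0=0$, this proves (a).

**Comparison with [BS19].** Take $n=2$ and $p_1=\beta\ge\frac12$, and put $\hat\beta=(1-\beta)/\beta$. Then $\Lambda(y)=2J_1(\beta,y)$ in the notation of [BS19], and
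$$y\Lambda(y)=\int_0^y\big[J_0(w)\sin(y-\hat\beta w)+\hat\beta J_0(\hat\beta w)\sin(y-w)\big]\,dw .$$
Differentiation in $y$ produces the boundary term $J_0(y)\sin((2-1/\beta)y)$. In (7), this contributes $-2\sin((2-1/\beta)\pi k)/(\pi k)$ to the coefficient of $e^{-2\pi^2k^2t/h^2}$.

Theorem 4.3 of the arXiv version of [BS19] has $-4$ in place of $-2$ here. All other terms agree. The affected term vanishes in the classical cases $\beta=\frac12$ and $\beta=1$.

### (b) The upper tail

Rewrite (20) as
$$\Psi(\theta)=\frac{\theta\,(1-e^{-2\theta})^{1-n}}{\sinh\theta\,I_0(\theta)}\sum_iS_i(\theta),$$
$$S_i(\theta)=p_i\int_0^{1/p}I_0(p_il\theta)\,e^{-(1-p_i)l\theta}\prod_{i'\ne i}\big(1-e^{-2(1-p_{i'}l)\theta}\big)\,dl .$$
Put $\kappa=\min(2,1/p)$. This is the minimum of $2+(1-2p_i)l$ over all $i$ and $l\in[0,1/p]$. By (18),
$$|\Psi(\theta)|\le C|\theta|^{3/2}e^{-\kappa\operatorname{Re}\theta}\qquad(\operatorname{Re}\theta\ge1).\tag{21}$$

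Now let $\theta\to\infty$ in the sector $|\arg\theta|\le\pi/4$. There $I_0(z)\sim e^z/\sqrt{2\pi z}$ and $|I_0(z)|\le C|z|^{-1/2}e^{\operatorname{Re}z}$. The factor in front of $\sum S_i$ is asymptotic to $2\theta\sqrt{2\pi\theta}\,e^{-2\theta}$. Dominated convergence, along sequences on which $\arg\theta$ converges, gives the following uniformly in the sector.

* If $p_i<\frac12$, substitute $l=s/|\theta|$ and use $\int_0^\infty I_0(p_is)e^{-(1-p_i)s}\,ds=(1-2p_i)^{-1/2}$. This gives $S_i\sim p_i/(\theta\sqrt{1-2p_i})$.
* If $p_i=\frac12$, then $p=\frac12$ and $S_i\sim\frac12\int_0^2(\pi l\theta)^{-1/2}\,dl=\sqrt{2/(\pi\theta)}$.
* If $p_i=p>\frac12$, the range $l<1/(2p)$ is exponentially negligible. On the rest, substitute $l=1/p-s/|\theta|$. This gives $S_i\sim p\,e^{(2-1/p)\theta}/\big((2p-1)\theta\sqrt{2\pi\theta}\big)$.

Thus $\Psi(\theta)\sim C_0\theta^\gamma e^{-\kappa\theta}$ in the sector, where
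$$(C_0,\gamma)=\begin{cases}\big(2\sqrt{2\pi}\sum_ip_i/\sqrt{1-2p_i},\ \tfrac12\big),&p<\frac12,\\(4N,\ 1),&p=\frac12,\\\big(2p/(2p-1),\ 0\big),&p>\frac12.\end{cases}$$

The function $t\mapsto\mathbf P(M_t>1)$ is continuous by (a), and its Laplace transform is $\Psi/\lambda$. By (21), the inversion integral converges absolutely. We may move its contour to the parabola $\operatorname{Re}\theta=x_0\ge1$, since on the connecting horizontal segments the integrand is $O(|\lambda|^{-1/4}e^{t\operatorname{Re}\lambda})$. So
$$\mathbf P(M_t>1)=\frac1{\pi\mathrm i}\int_{\operatorname{Re}\theta=x_0}e^{2\theta^2t}\,\Psi(\theta)\,\frac{d\theta}\theta .$$
Take $t=h^{-2}$ and $\theta=\kappa h^2/4+\mathrm ihs$. By scaling,
$$\mathbf P(M_1>h)=\frac h\pi\,e^{-\kappa^2h^2/8}\int_{\mathbb R}e^{-2s^2}\,\frac{\Psi(\theta)e^{\kappa\theta}}\theta\,ds .$$
The range $|s|>\kappa h/4$ is negligible by (21). On the remaining range, $\theta$ lies in the sector and dominated convergence applies. We obtain
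$$\mathbf P(M_1>h)\sim\frac{C_0h}{\sqrt{2\pi}}\Big(\frac{\kappa h^2}4\Big)^{\gamma-1}e^{-\kappa^2h^2/8},$$
which is (b).

### (c) The iterated logarithm laws

Put $\chi=2/\kappa=\max(1,2p)$. By (b), Theorem 3 and scaling,
$$\log\mathbf P(M_1>h)\sim-\frac{h^2}{2\chi^2}\quad(h\to\infty),\qquad\log\mathbf P(M_1\le\varepsilon)\sim-\frac{2j_1^2}{\varepsilon^2}\quad(\varepsilon\to0).\tag{22}$$
Apply the first Borel–Cantelli lemma along geometric sequences of times with ratio close to $1$. Since $M_t$ is monotone, this shows that the limsup is at most $\chi$ and the liminf is at least $\sqrt2\,j_1$.

For the reverse inequalities put $t_k=k^{8k}$ for $k\ge1$. Let $\tau_0=0$, and let $\tau_k$ be the first visit to the vertex after $\tau_{k-1}+t_k$. The distance of $X$ from the vertex is a reflecting Brownian motion, so the arcsine law gives
$$\mathbf P(\tau_k-\tau_{k-1}>k^3t_k)\le k^{-3/2}.$$
Since $t_{k-1}\le k^{-8}t_k$, it follows that $\tau_{k-1}=O(k^{-4}t_k)$ almost surely. The upper bound already proved then gives $M_{\tau_{k-1}}=o\big(\sqrt{t_k/\log k}\big)$.

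Let $M^{(k)}$ be the maximal local time accumulated during $[\tau_{k-1},\tau_{k-1}+t_k]$. By the strong Markov property, these variables are independent, and $M^{(k)}$ has the law of $\sqrt{t_k}\,M_1$. Moreover,
$$M^{(k)}\le M_{\tau_{k-1}+t_k}\le M^{(k)}+M_{\tau_{k-1}} .$$
Fix $0<\varepsilon<1$. By (22) and the second Borel–Cantelli lemma, each of the events
$$M^{(k)}>(1-\varepsilon)\chi\sqrt{2t_k\log k},\qquad M^{(k)}\le(1+\varepsilon)\sqrt2\,j_1\sqrt{t_k/\log k}$$
occurs infinitely often. Since $\log\log t_k\sim\log k$ and $\tau_{k-1}+t_k\sim t_k$, this proves (c). ∎
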